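\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\p{\partial}
\def\f{\frac}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\si{\sigma}
\def\R{\mathbb R}
\def\U{\mathcal U}
\def\bU{\bar{\mathcal U}}
\def\N{\mathcal N}
\def\ii{\mathrm i}
\def\sg{\varsigma}

\begin{document}
\title{Formation, collision and non-continuation of shock waves for the multidimensional compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yin and Zhu recently constructed the shock that issues from the generic blowup point of a simple wave of a 1-D system of conservation laws. We ask how far a shock solution born from smooth data can be continued in several space dimensions. For the full Euler equations of an ideal gas, with any $\gamma>1$ and in any dimension $d\geqslant2$, we show that it can cease to exist as a piecewise smooth solution at the first collision of two shocks. There are $C^\infty$ initial data of arbitrarily small oscillation from which two shocks form at generic blowup points and run into each other. Near the collision point the fronts and the states are smooth up to the boundary, but no continuation by two shocks and a contact discontinuity of class $C^K$ exists in any neighbourhood of that point, for a finite $K$. More generally, every plane head-on collision whose contact discontinuity is accelerated towards its denser side loses its continuation under an arbitrarily small $C_0^\infty$ perturbation of the data.
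\end{abstract}

\noindent{\bf Keywords:} Compressible Euler equations, shock formation, shock collision, contact discontinuity, Rayleigh--Taylor instability, nonexistence.

\tableofcontents

\section{Introduction}
We study the Cauchy problem for the compressible Euler equations in $\R^d$, $d\geqslant2$:
\begin{equation}\label{euler}
\begin{cases}
\p_t\rho+\operatorname{div}(\rho\mathbf u)=0,\\
\p_t(\rho\mathbf u)+\operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\\
\p_t\big(\f12\rho|\mathbf u|^2+\f{p}{\gamma-1}\big)+\operatorname{div}\big((\f12\rho|\mathbf u|^2+\f{\gamma p}{\gamma-1})\mathbf u\big)=0,
\end{cases}
\end{equation}
with data at $t=-1$. Here $\gamma>1$, $p=\rho^\gamma e^S$, and $c=\sqrt{\gamma p/\rho}$ is the sound speed. The space variable is $(x,y)\in\R\times\R^{d-1}$, and we split $\mathbf u=(u,v)$ accordingly. We put $\U=(p,u,v,S)$ and write \eqref{euler} as $\p_tf_0(\U)+\p_xf_1(\U)+\nabla_y\cdot f_2(\U)=0$. A solution is called plane if $v=0$ and it does not depend on $y$. The origin of space-time is denoted by $O$.

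The classical way to follow a smooth solution beyond its blowup has three steps. One constructs the shock from the blowup point, as in \cite{YZ}, propagates it as a free boundary, and resolves its interactions with other shocks. For plane solutions each step can be carried out locally in time. We show that the third step can be impossible when $d\geqslant2$.

Let $\bU$ be a plane entropy solution on $[-1,0]\times\R$, away from vacuum, with the following properties.
\begin{itemize}
\item[(H1)] Near the origin, $\bU$ consists of three states $\bU_L,\bU_M,\bU_R$ that are $C^\infty$ up to the boundary. They are separated by a forward shock $x=\si_1(t)$ and a backward shock $x=\si_2(t)$. These curves are $C^\infty$, $\si_1<\si_2$ for $t<0$, $\si_1(0)=\si_2(0)=0$, and both shocks have nonzero strength at $t=0$.
\item[(H2)] $\bU_M$ extends to a $C^\infty$ plane solution near its closed backward characteristic triangle $\Delta$ with vertex $(0,0)$ and base on $t=-1$. This extension equals $\bU$ near $\Delta\setminus\{(0,0)\}$.
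\end{itemize}
The Riemann problem at the origin is solved by two shocks and a contact discontinuity \cite{CEJ}. By \cite{LY}, $\bU$ has a local plane continuation, still denoted by $\bU$, with fronts
\[
\si_3(t)<\si_0(t)<\si_4(t),\qquad t>0.
\]
Here $\si_3$ is a backward shock, $\si_0$ is the contact discontinuity and $\si_4$ is a forward shock. The new states to the left and right of $\si_0$ are $\bU_-$ and $\bU_+$. The five fronts and five states are $C^\infty$ up to the origin. Let $[\cdot]$ denote the right value minus the left value. Our last assumption is
\begin{itemize}
\item[(H3)] $\kappa(0)>0$, where $\kappa(t)=\si_0''(t)\,[\bar\rho]|_{x=\si_0(t)}$.
\end{itemize}
For $\ve>0$ set
\[
\Omega_\ve=\Big\{(t,x,y):-1\leqslant t<-\f{\ve|y|^4}{1+|y|^4}\Big\}.
\]
In the closure of $\Omega_\ve$ the two incoming shocks meet only at $O$.

\begin{definition}\label{def}
Let $\U$ be an entropy solution in $\Omega_\ve$ that has the two shocks $\si_1,\si_2$ near $O$. A piecewise $C^K$ continuation of $\U$ at $O$ is an entropy solution in a neighbourhood of $O$ that equals $\U$ in $\Omega_\ve$ and has the following structure. Five $C^K$ fronts $x=\phi_j(t,y)$ meet along a $C^K$ edge $\{t=\tau(y),\,x=\xi(y)\}$ through $O$. For $t<\tau(y)$ there are two shocks $\phi_1<\phi_2$. For $t>\tau(y)$ there are two shocks and a contact discontinuity, $\phi_3<\phi_0<\phi_4$, and the gas may slip along $\phi_0$. In each of the five sectors the solution is the restriction of a $C^K$ function.
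\end{definition}

Our main results are the following two theorems.

\begin{theorem}\label{main1}
Assume {\rm(H1)--(H3)}. There is an integer $K$ with the following property. For every $0<\ve<1$ and $q\in\mathbb N$ there is $\mathcal V_0\in C_0^\infty(\R^d)$, with $\|\mathcal V_0\|_{C^q}<\ve$, such that:
\begin{itemize}
\item[\rm(i)] \eqref{euler} has an entropy solution $\U$ in $\Omega_\ve$ with data $\bU(-1,\cdot)+\mathcal V_0$. The difference $\U-\bU$ is $C^\infty$, with all derivatives bounded, and it vanishes near every singular point of $\bU$ in $\Omega_\ve$.
\item[\rm(ii)] $\U$ has no piecewise $C^K$ continuation at $O$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main2}
For every $\gamma>1$ there are plane solutions satisfying {\rm(H1)--(H3)} whose initial data are $C^\infty$, have arbitrarily small oscillation, and consist of two simple waves. Each of their two shocks starts from a generic non-degenerate blowup point. Consequently, the conclusion of Theorem~\ref{main1} holds for some $C^\infty$ initial data arbitrarily close to a constant state in $L^\infty$.
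\end{theorem}

\begin{remark}
The data in Theorem~\ref{main2} contain no interface, and every discontinuity in $\Omega_\ve$ is a uniformly stable shock. The front that causes the failure is created by the flow. Moreover, $\U-\bU$ vanishes to infinite order at $O$, so the failure cannot be detected from the Taylor series at $O$.
\end{remark}

\begin{remark}
By Lemma~\ref{jump}, $[\bar\rho]\ne0$ whenever the incoming shocks have different pressure ratios. Then {\rm(H3)} is a sign condition on the acceleration of the contact discontinuity. No restriction is placed on the size of the shocks.
\end{remark}

\begin{remark}
Theorem~\ref{main1} concerns the continuation of the solution in {\rm(i)} within the class of Definition~\ref{def}, whose wave pattern is that of the Riemann problem at $O$. It does not exclude rougher weak solutions, for example ones with a mixing zone. We make no claim about uniqueness of multidimensional weak solutions, or about genericity of $\mathcal V_0$.
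\end{remark}

Let us review the related work. A shock was constructed from the blowup point by Lebaud \cite{Le} for the $p$-system, by Yin \cite{Y} and Christodoulou--Lisibach \cite{CL} in spherical symmetry, by Buckmaster--Drivas--Shkoller--Vicol \cite{BDSV} in azimuthal symmetry, and by Yin--Zhu \cite{YZ} for simple waves of $n\times n$ systems. Without symmetry, see \cite{SV,AS} for the boundary of the classical development and \cite{Ch} for restricted shocks. Multidimensional shock fronts were propagated by Majda \cite{Ma}. The collision of two shocks was resolved in \cite{LY,Li} for plane flows, in \cite{Wa} for spherically symmetric barotropic flows, and by M\'etivier \cite{Me1} for systems of two conservation laws in two dimensions, which have no contact discontinuity. Multidimensional Riemann problems that do have one are solved for analytic data in \cite{Ha}, and with a supersonic vortex sheet in \cite{JL}.

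The mechanism behind Theorem~\ref{main1} is the Rayleigh--Taylor instability. For an interface that is present initially, ill-posedness was proved by Ebin \cite{Eb} for incompressible fluids; see also Kamotski--Lebeau \cite{KL}. The closest result is that of Guo--Tice \cite{GT}. They treat two barotropic fluids at rest under gravity and show that local existence with a Lipschitz bound in terms of the data is impossible. In our problem the interface cannot be perturbed directly, because it does not exist until the collision. It is then confined between two shocks in a region of zero initial width. Also, we assume no bound for the solution in terms of the data.

The proof has three ingredients. The first is an estimate for the linearized five-front problem that is uniform in the transverse frequency $k$. As in the Lyapunov--Perron method, the growing mode is integrated from the future and everything else from the past. The second is a perturbation that excites the growing mode for all shock strengths. It is a thin pair of tangential jets in the gas between the incoming shocks, with masses chosen so that it radiates almost no sound after the collision. The third is an iteration on shrinking regions, which shows that a $C^K$ continuation would follow the linearized problem with high accuracy. We then place a sequence of such jets accumulating at $O$. Testing a hypothetical solution against high frequency growing modes is the idea behind the Lax--Mizohata theorem and its nonlinear versions \cite{Me3}, and the accumulation of perturbations is the usual gliding hump.

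In Section~\ref{S2} we construct the plane solutions of Theorem~\ref{main2}. Section~\ref{S3} contains the linear estimates, and Section~\ref{S4} shows that the jets excite the growing mode. Theorem~\ref{main1} is proved in Section~\ref{S5}. Sections~\ref{S3}--\ref{S5} do not use Section~\ref{S2}.

\section{Formation and collision of two plane shocks}\label{S2}
The construction in \cite{YZ} controls first derivatives, whereas (H1) requires all of them. For barotropic flow, smoothness to all orders is proved in \cite{CL}. For the full system we give a construction that uses an iteration of the type in \cite{BDSV,YZ} and commutes it with the scaling field. The notation introduced in this section is not used later.

\subsection{A smooth shock issuing from a generic blowup point}
Let $m$ be the Lagrangian mass coordinate and $\Lambda=1/(\rho c)$. We work near a constant state with $\Lambda=1$ and $S=0$. Let $\zeta$ be the deviation of $u-2c/(\gamma-1)$ from its value at this state. Let $b$ be the increasing function of $u+2c/(\gamma-1)$ for which $\Lambda=1-b$ when $\zeta=S=0$. Away from shocks $S=S(m)$, and the plane equations are
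\begin{equation}\label{lag}
(\p_m+\Lambda\p_t)b=a_1S_m,\qquad(\p_m-\Lambda\p_t)\zeta=a_2S_m,
\end{equation}
where $\Lambda,a_1,a_2$ are smooth functions of $(b,\zeta,S)$. Consider a weak forward shock with the state $(b_-,0,0)$ ahead and $b=b_+>b_-$ behind. The Rankine--Hugoniot conditions give $\zeta$ and $S$ behind it, and its speed, as smooth functions of $b_\pm$:
\begin{equation}\label{RH}
\zeta,\,S=O((b_+-b_-)^3),\qquad\f{dm}{dt}=1+\f{b_++b_-}2+O(b_+^2+b_-^2).
\end{equation}
We start from the simple wave
\begin{equation}\label{simple}
\zeta=S=0,\qquad b=b_0(t_0)\quad\text{on}\quad t=t_0+(1-b_0(t_0))m.
\end{equation}
The profile $b_0$ is small, nondecreasing, smooth for $t_0\neq0$, constant near $\pm\infty$, and equal to $t_0^{1/3}$ near $0$. The wave has a generic blowup point at the origin. We choose $b_0$ with $b_0'\leqslant\f13|t_0|^{-2/3}$, so that it is $C^\infty$ for $t<0$ and has no other blowup point at $t=0$.

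\begin{proposition}\label{dev}
For some $T>0$, the wave \eqref{simple} continues to an entropy solution for $t\leqslant T$ with one shock, which issues from the origin. For $0<t\leqslant T$ the shock curve is $C^\infty$, the solution near it is $C^\infty$ up to the curve on both sides, and $\p_tb>0$ behind it.
\end{proposition}

\begin{proof}
{\bf Part 1. Reformulation.} Write the shock as $m=\mu(t)=t+\nu(t)$. Write the characteristic $dm/dt=-1/\Lambda$ of \eqref{simple} through the origin as $m=\mu(-t)$, $t\geqslant0$. Along it, $2(1-b)\,dm/db=m-3b^2$. Hence, for $s\leqslant0$, $\mu'(s)=1+O(|s|^{1/3})$ is a known smooth function of $|s|^{1/3}$. Outside the two curves we keep the simple wave. Between them we put $m=\mu(s)$, so that $|s|\leqslant t\leqslant T$, and we replace $b$ by the unknown $\Xi$ defined by
\begin{equation}\label{cubic}
b^3-\mu(s)b=t-\mu(s)-\Xi.
\end{equation}
Conversely, $b$ is the largest root of \eqref{cubic}, and $b_+$ is its value on $s=t$. The value $b_-$ is the smallest root for $s=t$ and $\Xi=0$. With $A=\mu'\Lambda$ and $X_\pm=\p_s\pm A\p_t$, system \eqref{lag} becomes
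\begin{equation}\label{tr}
\begin{aligned}
X_+\Xi&=\mu'(\Lambda-1+b)-(3b^2-\mu)a_1\p_sS,&&\Xi=0\text{ on }s=-t,\\
X_-\zeta&=a_2\p_sS,&&\zeta\text{ given by \eqref{RH} on }s=t.
\end{aligned}
\end{equation}
Here $S(s)$ is given by \eqref{RH} for $s>0$ and is zero for $s\leqslant0$.

Given $(\Xi,\zeta,\nu)$ with $\nu(0)=0$, we compute $b$, $b_\pm$, $S$, $A$ and the right sides of \eqref{tr}. We then define $(\tilde\Xi,\tilde\zeta)$ by solving the resulting linear equations, and $1+\tilde\nu'$ as the speed in \eqref{RH}. We look for a fixed point. Set
\[
Z=t\p_t+s\p_s,\qquad\beta=(t-s+t^{3/2})^{1/3},\qquad\varpi=t+s,
\]
and note that $\beta^2\geqslant t$. For $j\geqslant0$ let
\[
E_j(t')=\sup_{|s|<t\leqslant t'}\f{|Z^j\Xi|}{\beta^4\varpi/t}+\sup_{|s|<t\leqslant t'}\f{|Z^j\zeta|}{\varpi^{5/4}}+\sup_{0<s\leqslant t'}\f{|Z^j\nu'|}{s^{3/4}}.
\]
Assume that every $E_j$ is finite and that
\begin{equation}\label{ball}
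E_0,E_1\leqslant1,\qquad|\nabla\Xi|\leqslant\beta,\qquad|\nabla\zeta|\leqslant1.
\end{equation}
Below, $T$ is small and $C$ does not depend on $j$. The constants $C_j$ depend on $j$ and on bounds for $E_2,\dots,E_{j-1}$.

\smallskip\noindent{\bf Part 2. The coefficients.} By \eqref{cubic}, $b\approx\beta$ and $3b^2-\mu\approx\beta^2$. The chain rule gives
\begin{equation}\label{coef}
\f{|Z^jb|}{\beta}+\f{|Z^jS|}{|s|^{3/2}}+\f{|Z^j(A-1)|}{\beta\varpi/t}\leqslant CE_j+C_j.
\end{equation}
For the last term we used that $A=1$ on $s=-t$. The boundary value of $\tilde\zeta$ obeys the same bound as $S$. Differentiating \eqref{cubic} also gives $|\nabla b|\leqslant C\beta^{-2}$ and $|X_+b|\leqslant C\beta^{-1}$. For $s\geqslant0$ we have $1-A\approx\beta$. Therefore
\begin{equation}\label{trans}
\p_t=\f{Z-sX_\pm}{t\mp sA},\qquad t-sA\approx\beta^3,\qquad t+sA\approx\varpi.
\end{equation}
Thus \eqref{tr} are evolution equations in $s/t$ whose coefficients are smooth in $\log t$.

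Along an $X_-$-characteristic, $d\log\varpi/dt=O(t^{-2/3})$, so $\varpi$ changes by a bounded factor. Along an $X_+$-characteristic, $\varpi/t$ increases with $t$. Also $\beta$ changes by a bounded factor: for $s\leqslant0$ because $t$ does, and for $s\geqslant0$ because $d(t-s)/ds\approx-\beta$. In particular, $\int\beta^{-2}dt\leqslant C$ along it.

\smallskip\noindent{\bf Part 3. Estimates for the new unknowns.} On the shock, \eqref{cubic} gives $b_\pm=\pm\sqrt\mu-\nu/(2s)+O(s)$. Hence $\tilde\nu'=-\nu/(2s)+O(s)$, and $Z^j$ of the remainder is bounded by $(CE_j+C_j)s$. Since $Z^j(\nu/s)=s^{-1}\int_0^sZ^j\nu'$,
\begin{equation}\label{nu}
s^{-3/4}|Z^j\tilde\nu'|\leqslant(\tfrac27+Cs^{1/4})E_j+C_js^{1/4}.
\end{equation}

If $X_\pm h=H$, then $X_\pm Z^jh$ equals $(Z+1)^jH$ plus a linear combination of the terms $(Z^lA)\p_tZ^ih$ with $l\geqslant1$ and $i+l\leqslant j$. We express $\p_tZ^ih$ by \eqref{trans}. The resulting coefficient of $Z^{i+1}h$ is $O(\beta^{-2})$ for $X_+$ and $O(\beta/t)$ for $X_-$. Both are integrable along the characteristics.

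The only terms with $j+1$ derivatives have the form $a\,\p_sZ^jS$, where $a=-(3b^2-\mu)a_1$ for $X_+$ and $a=a_2$ for $X_-$. We write them as $X_\pm(aZ^jS)-(X_\pm a)Z^jS$. In the first case $|a|\leqslant C\beta^2$ and $|X_+a|\leqslant C$. In the second, $|a|\leqslant C$ and $|X_-a|\leqslant C\beta^{-2}$.

Now divide by the weights $\beta^4\varpi/t$ and $\varpi^{5/4}$. By \eqref{coef}, the terms $aZ^jS$ and the boundary values contribute at most $t^{1/4}(CE_j+C_j)$. The right sides of \eqref{tr} have sizes $\varpi^{5/4}+\beta^2s_+^{1/2}$ and $s_+^{1/2}$, which become $O(t^{-3/4})$. By induction on $j$, the terms containing lower derivatives of $\tilde\Xi$ and $\tilde\zeta$ are also bounded by $C_j(1+E_j)t^{-3/4}$. Gronwall's inequality along the characteristics gives
\begin{equation}\label{XZ}
\f{|Z^j\tilde\Xi|}{\beta^4\varpi/t}+\f{|Z^j\tilde\zeta|}{\varpi^{5/4}}\leqslant Ct^{1/4}E_j(t)+C_j\int_0^t(1+E_j(t'))\,t'^{-3/4}dt'.
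\end{equation}
For small $T$, independent of $j$, \eqref{nu} and \eqref{XZ} imply
\[
\tilde E_j(t)\leqslant\tfrac12E_j(t)+C_j\int_0^t(1+E_j(t'))\,t'^{-3/4}dt'.
\]
By \eqref{trans}, we also have $|\nabla\tilde\Xi|\leqslant Ct^{1/4}\beta$ and $|\nabla\tilde\zeta|\leqslant Ct^{1/4}$. So the map preserves the set defined by \eqref{ball} and $E_j(t)\leqslant\exp(16C_jt^{1/4})$ for $j\geqslant2$. This set is convex, and it is compact for the uniform convergence of $(\Xi,\zeta,\nu')$. The map is continuous on it, by uniqueness for the linear problems \eqref{tr}. Schauder's theorem gives a fixed point.

The fixed point is locally Lipschitz away from the origin, and it joins the simple wave continuously on $s=-t$. It satisfies \eqref{RH} with $b_+>b_-$, so it defines an entropy solution. For $s>0$ the functions $S$ and $\mu$ are smooth, and \eqref{tr} and \eqref{trans} express all derivatives through $Z$-derivatives. Finally, $\p_tb=(1-\p_t\Xi)/(3b^2-\mu)>0$.
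\end{proof}

\subsection{The collision}
\begin{lemma}\label{jump}
If the pressure ratios $P_1,P_2>1$ of the incoming shocks are different, then $[\bar\rho]\neq0$ on the contact discontinuity.
\end{lemma}
\begin{proof}
This is contained in \cite{CEJ}; we include the short computation. Put $a=(\gamma-1)/(\gamma+1)$. A shock with pressure ratio $P$ has density ratio $R(P)=(P+a)/(1+aP)$. It multiplies the sound speed by a factor $\chi(P)>1$, and its velocity jump is $g(P)>0$ times the sound speed ahead. Let $P_*>1$ be the ratio of the final pressure to that of the middle state. The two final density ratios are
\[
R(P_j)R(P_*/P_j)=\f{P_*+a^2+a(P_j+P_*/P_j)}{1+a^2P_*+a(P_j+P_*/P_j)},\qquad j=1,2.
\]
If they are equal and $P_1\ne P_2$, then $P_*=P_1P_2$. Equality of the final velocities then reads $g(P_1)(\chi(P_2)-1)+g(P_2)(\chi(P_1)-1)=0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
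Fix a small $t_1>0$ and let $b_1=b_-(t_1)$. We change the profile $b_0$ for $t_0<b_1^3$, keeping it smooth with $0\leqslant b_0'\leqslant1/(3b_1^2)$, so that it is constant for $t_0\leqslant b_1^3-\delta$. The shock is unchanged up to time $t_1$. The changed characteristics do not cross for $m<3b_1^2$, while the shock reaches them at $m=b_1^2(1+o(1))$.

By the local theory of a single shock \cite{LY}, the piecewise smooth solution continues beyond $t_1$ for a time that depends only on $C^1$ bounds, hence not on $\delta$. The shock enters the constant state after a time $O(\delta)$. So at a slightly later time $t_2$ we have a weak shock that is running into a constant state, with $\p_tb>0$ behind it. At all earlier times the characteristics of the constant state that end at this point of the shock lie in the interior of the constant state.

Take two such solutions with different strengths and reflect the second one in $x$. By the Galilean and scaling symmetries of \eqref{euler}, we may assume that they have the same state at rest ahead, and that both shocks reach the origin at $t=0$. Together they form a solution satisfying (H1) and (H2), with constant $\bU_M$. We are still free to dilate each half about the origin.

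Let $q_\pm=\p_t(u\pm2c/(\gamma-1))$ at fixed $m$, evaluated at the origin in each sector. Then $q_+^L>0>q_-^R$. Let $\omega$ be the larger shock strength. Differentiating \eqref{RH} along the incoming shocks gives
\[
|q_-^L|+|S_m^L|\leqslant C\omega|q_+^L|,\qquad|q_+^R|+|S_m^R|\leqslant C\omega|q_-^R|.
\]
In the same way, $q_+$ and $S_m$ are continuous across $\si_3$, $q_-$ and $S_m$ across $\si_4$, and $q_\pm$ across $\si_0$, up to $O(\omega)$ times the first derivatives on the two sides. Hence
\[
2\si_0''(0)=q_+^L+q_-^R+O(\omega)(|q_+^L|+|q_-^R|).
\]
Dilating one half gives $\si_0''(0)$ either sign, and Lemma~\ref{jump} then yields (H3). A common dilation puts both blowup points after $t=-1$. The last sentence of the theorem follows from Theorem~\ref{main1}.
\end{proof}

\section{Estimates for the linearized problem}\label{S3}
\subsection{The linearized problem}
From now on $\bU$ satisfies (H1)--(H3). Let $W=(P,U,V,\Sigma)$ be the perturbation of $(p,u,v,S)$, let $\vp_j$ be that of $\si_j$, and put $\psi=\vp_0$. We take the Fourier transform in $y$, with dual variable $\eta$, and set
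\[
k=\max(1,|\eta|),\qquad D=\p_t+\bar u\p_x.
\]
In each sector of $\bU$ the linearized equations are
\begin{equation}\label{lin}
\begin{aligned}
(\gamma\bar p)^{-1}DP+\p_xU+\ii\eta\cdot V+c_1(W)&=F_1,&\qquad\bar\rho DV+\ii\eta P&=F_3,\\
\bar\rho DU+\p_xP+c_2(W)&=F_2,&D\Sigma+c_4(W)&=F_4,
\end{aligned}
\end{equation}
where the $c_i$ are linear forms in $(P,U,\Sigma)$ with smooth coefficients. On the shocks, $1\leqslant j\leqslant4$,
\begin{equation}\label{linRH}
\vp_j'[f_0]+\ii\vp_j\,\eta\cdot[f_2]-[(df_1-\si_j'df_0)(W+\vp_j\p_x\bU)]=G_j.
\end{equation}
On the contact discontinuity, $\bar u_x=-D\bar p/(\gamma\bar p)$ is continuous and $[\bar p_x]=-\kappa$. The conditions there are
\begin{equation}\label{linC}
\psi'=U^\pm+\bar u_x\psi+g,\qquad[P]=\kappa\psi.
\end{equation}
The five perturbed fronts have a common edge to first order when the quantity
\begin{equation}\label{edge}
e=\inf_{\xi,\tau\in\mathbb C}\sum_{j=0}^4|\vp_j(0)+\si_j'(0)\tau-\xi|
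\end{equation}
vanishes. The perturbation of the middle state will be a known function. We therefore put $W=0$ in the sector $M$ and include the actual traces from $M$ in $G_1,G_2$.

We consider solutions on $-T_0\leqslant t\leqslant T$, where $0<T\leqslant T_0$ and $T_0$ is small. They are Lipschitz on each closed sector, are supported in a fixed small neighbourhood of the origin, and vanish at $t=-T_0$. Let $\|\cdot\|$ be the $L^2_x$ norm, and set
\[
N(t)^2=\|W(t)\|^2+k\sum_{j\geqslant1}|\vp_j(t)|^2+|\psi(t)|^2,\qquad
\mathcal E(s,t)=\int_s^t(\|F\|+|g|)+\Big(\int_s^t|G|^2\Big)^{1/2}.
\]
Only the fronts present at time $t$ are counted. Since $\si_1'(0)\ne\si_2'(0)$,
\begin{equation}\label{cross}
N(0+)\leqslant C(N(0-)+\sqrt k\,e).
\end{equation}
All constants in this section are independent of $\eta$, $T$ and $T_0$.

\subsection{Two estimates for the shocks}
Every shock in an ideal polytropic gas is uniformly stable (\cite{Ma}, \cite[Chapter 15]{BS}). We use Majda's estimate in the following form; see \cite{Ma}, \cite{Me2} and \cite[Chapter 12]{BS}. Consider \eqref{lin}--\eqref{linRH} for a single shock of nonzero strength, with smooth coefficients on both sides, on a bounded time interval. If $F=0$ and $(W,\vp)$ vanishes at time $s$, then
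\begin{equation}\label{majda}
\int_s^t\big(|W^+|^2+|W^-|^2+|\vp'|^2+k^2|\vp|^2\big)\leqslant C\int_s^t|G|^2,
\end{equation}
where $W^\pm$ are the traces on the shock. The coefficients do not depend on $y$, so the $L^2$ estimate holds for each $\eta$ separately.

\begin{lemma}\label{single}
For a single shock, $N(t)\leqslant C(N(s)+\mathcal E(s,t))$ whenever $s\leqslant t$.
\end{lemma}
\begin{proof}
Let $W_1$ solve \eqref{lin} with the data $W(s)$ and the source $F$, and with zero boundary values for the characteristic components that enter each side from the shock. This boundary condition is strictly dissipative. The energy identity bounds $\sup\|W_1\|$ and the $L^2_t$ norm of the traces of $W_1$ by $C(\|W(s)\|+\int\|F\|)$. Put $\vp_*(t)=e^{-k(t-s)}\vp(s)$. Then $(W-W_1,\vp-\vp_*)$ has zero data and no interior source, and the $L^2_t$ norm of its boundary source is at most $C(N(s)+\mathcal E(s,t))$. Apply \eqref{majda}, and then use the energy identity and $(k|\vp|^2)'\leqslant|\vp'|^2+k^2|\vp|^2$.
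\end{proof}

The next lemma covers the short time during which the three outgoing fronts are less than a wavelength apart. Put $z=x-\si_0(t)$ and $\sg=\operatorname{sgn}z$.

\begin{lemma}\label{short}
For $t>0$ we have $N(t)\leqslant Ce^{Ckt}(N(0+)+\mathcal E(0,t))$. The same holds when the coefficients and front speeds are frozen at the origin and the terms containing derivatives of $\bU$ are dropped.
\end{lemma}
\begin{proof}
Consider $\si_4$; the shock $\si_3$ is symmetric. Let $M_a>1>M_b$ be the Mach numbers relative to the shock, ahead and behind, and put $\vartheta=(1+M_a^{-2})/2$. Along the Hugoniot curve, $du/dp=\vartheta/(\bar\rho\bar cM_b)$, where $\bar\rho,\bar c$ are taken behind the shock. Let $W^a$ be the trace ahead and $J=|W^a|+k|\vp_4|+|G_4|$. By \eqref{linRH}, the traces behind satisfy
\[
U=\f{\vartheta P}{\bar\rho\bar cM_b}+O(J),\qquad|V|+|\Sigma|+|\vp_4'|\leqslant C(|P|+J).
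\]
The acoustic energy density is $\mathsf e=\f12(|P|^2/(\gamma\bar p)+\bar\rho|U|^2)$. Its flux into the sector behind the shock is
\[
\bar cM_b\,\mathsf e-\operatorname{Re}(P\overline U)=\f{(1-\vartheta)^2-(1-M_b^2)}{2\bar\rho\bar cM_b}|P|^2+O(J|P|+J^2).
\]
The coefficient of $|P|^2$ is negative, because
\[
1-M_b^2=\f{(\gamma+1)(M_a^2-1)}{2\gamma M_a^2-\gamma+1}>\f{1-M_a^{-2}}2=1-\vartheta>(1-\vartheta)^2.
\]

Let $E_{\rm out}$ be the full energy of \eqref{lin} in the sectors $L$ and $R$. All characteristics leave these sectors through the shocks, so the boundary terms in $E_{\rm out}'$ are at most $-C^{-1}|W^a|^2$. For small $\delta>0$, the quantity
\[
H=\int_{\si_3}^{\si_4}\Big(\mathsf e+\delta\bar\rho(|V|^2+|\Sigma|^2)-\delta\sg\f{\operatorname{Re}(P\overline U)}{\bar c^2}\Big)dx+\f{E_{\rm out}}\delta+k(|\vp_3|^2+|\vp_4|^2)+|\psi|^2
\]
is comparable to $N^2$. The terms in $H'$ coming from the shocks are at most $C(kN^2+|G|^2)$. The principal part of $D(\operatorname{Re}(P\overline U)/\bar c^2)$ is $-\p_x\mathsf e$. So the terms coming from the contact discontinuity are at most $-\delta(\mathsf e^++\mathsf e^-)+C|\psi|(|U^+|+|\psi|+|g|)$. Altogether
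\[
H'\leqslant CkH+C\sqrt H(\|F\|+|g|)+C|G|^2,
\]
and Gronwall's inequality finishes the proof.
\end{proof}

\subsection{An estimate uniform in the frequency}
\begin{proposition}\label{est}
There are $B\geqslant2$ and $c_*,C>0$ with the following property. Put $w(t)=(1+k\max(t,0))^{-B}$ and
\[
\mathcal F=\int_{-T_0}^Tw(\|F\|+|g|)\,dt+\Big(\int_{-T_0}^Tw^2|G|^2dt\Big)^{1/2}+\sqrt k\,e.
\]
Then
\begin{align}
w(t)N(t)&\leqslant C\mathcal F&&\text{for }t\leqslant\min(T,k^{-1/2}),\label{esta}\\
w(t)N(t)&\leqslant C\mathcal F+Ce^{-c_*T/t}N(T)&&\text{for }0<t\leqslant T/2.\label{estb}
\end{align}
\end{proposition}
\begin{proof}
For $t\leqslant t_1:=1/k$, the bound $N\leqslant C\mathcal F$ follows from Lemma~\ref{single}, \eqref{cross} and Lemma~\ref{short}, whatever $B$ is. So let $t_1\leqslant t\leqslant T$. Then $k=|\eta|$ is large.

\smallskip\noindent{\bf Part 1. The growing mode.} Choose an even cutoff $\theta$, equal to $1$ near $0$, such that $\theta(z/t)$ is supported strictly between the outgoing shocks. Put
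\[
\mathcal R=N/t+\|F\|+|g|.
\]
Both $\theta W$ and $(1-\theta)W$ solve \eqref{lin} with sources of norm $O(\mathcal R)$. The part of $(1-\theta)W$ in $z>0$ solves a single shock problem once the coefficients of the sector $+$ are extended smoothly, and so does the part in $z<0$. By Lemma~\ref{single},
\begin{equation}\label{shockpart}
\|(1-\theta)W(t)\|+\sqrt k(|\vp_3|+|\vp_4|)\leqslant C\Big(N(t_1)+\int_{t_1}^t\mathcal R+\mathcal E(0,t)\Big).
\end{equation}

In the rest of this part, $P,U,V$ are the components of $\theta W$. Let $Y=\ii\eta\cdot V/k$, so that $\bar\rho DY-kP$ is a source term. Let $\varrho(t)=\bar\rho^++\bar\rho^-$ be the sum of the two densities at $z=0$, and let $U_0$ be the common trace of $U$ there. Define
\[
Q=\sqrt k\int\bar\rho\,e^{-k|z|}(U+\sg Y)\,dx,\qquad\Pi=\int\bar\rho\,\sg e^{-k|z|}\f P{\gamma\bar p}\,dx=O(k^{-1/2}N).
\]
We use $\f d{dt}\int\bar\rho h\,dx=\int\bar\rho Dh\,dx$ and $|De^{-k|z|}|\leqslant Ck|z|e^{-k|z|}$. Integration by parts on each side of $z=0$ gives
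\[
Q'=\sqrt k\,[P]+O(\mathcal R),\qquad\Pi'=\varrho U_0-\sqrt k\,Q+O(\mathcal R).
\]
Put $\tilde\psi=\psi-\Pi/\varrho$. By \eqref{linC}, $Q'=\sqrt k\,\kappa\tilde\psi+O(\mathcal R)$ and $\tilde\psi'=\sqrt k\,Q/\varrho+O(\mathcal R)$. By (H3) we may define $a_\pm=\sqrt{\kappa\varrho}\,\tilde\psi\pm Q$, and then
\begin{equation}\label{apm}
a_\pm'=\pm\lambda a_\pm+O(\mathcal R),\qquad\lambda=\sqrt{k\kappa/\varrho}\geqslant2c_0\sqrt k,
\end{equation}
for some $c_0>0$. The energy $E\approx\|\theta W\|^2$ satisfies $E'=\operatorname{Re}([P]\overline{U_0})+O(N\mathcal R)$. Hence
\begin{equation}\label{energy}
\big(E-\tfrac12\kappa|\psi|^2\big)'=O(N\mathcal R).
\end{equation}

Let $N^*(t)$ and $a^*(t)$ be the suprema of $N$ and $|a_+|$ on $[t_1,t]$. We integrate the equation for $a_-$ forward and use $|\psi|\leqslant C(|a_+|+|a_-|+k^{-1/2}N)$. Together with \eqref{shockpart} and \eqref{energy}, this gives
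\begin{equation}\label{key}
N^*(t)\leqslant C_1\Big(a^*(t)+\int_{t_1}^tN^*(s)\f{ds}s+N(t_1)+\mathcal E(0,t)\Big).
\end{equation}

\smallskip\noindent{\bf Part 2. Times of order $k^{-1/2}$.} For $t\leqslant k^{-1/2}$, forward integration of \eqref{apm} bounds $a^*$ by the other terms on the right of \eqref{key}. So \eqref{key} holds without $a^*$, with a constant $C_2\geqslant\max(C_1,1)$. Fix $B=4C_2$. We have $N(t_1)+\mathcal E(0,t)\leqslant C(kt)^B\mathcal F$, and Gronwall's inequality gives
\begin{equation}\label{poly}
N^*(t)\leqslant C(kt)^B\mathcal F.
\end{equation}
This proves \eqref{esta}. For any fixed $A_0\geqslant1$, the same argument on the next interval extends \eqref{poly} to $t\leqslant t_*:=A_0k^{-1/2}$, with the same $B$ and a constant depending on $A_0$.

\smallskip\noindent{\bf Part 3. Later times.} Suppose $t_*<T$, and put
\[
\mathcal B(t)=(kt)^B\mathcal F+e^{-c_0\sqrt k(T-t)}N(T),\qquad\mathsf m=\sup_{[t_*,T]}N^*/\mathcal B.
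\]
If $A_0\geqslant B/c_0$, then $B/t\leqslant\mathcal B'/\mathcal B\leqslant c_0\sqrt k$ on $[t_*,T]$. The first inequality gives $\int_{t_*}^t\mathcal B\,ds/s\leqslant\mathcal B(t)/B$. Integrating the equation for $a_+$ backward from $T$ and using the second inequality, we get
\[
|a_+(t)|\leqslant C\mathcal B(t)+C_3\int_t^Te^{-2c_0\sqrt k(s-t)}N(s)\f{ds}s\leqslant\Big(C+\f{C_3\mathsf m}{c_0A_0}\Big)\mathcal B(t).
\]
The constant $C_3$ does not depend on $A_0$. Now \eqref{key} and \eqref{poly} give
\[
\mathsf m\leqslant C+C_1\Big(\f{C_3}{c_0A_0}+\f1B\Big)\mathsf m.
\]
So $\mathsf m\leqslant C$ if $A_0$ is large. For $t_*\leqslant t\leqslant T/2$ we have $\sqrt k(T-t)\geqslant T/(2t)$, and \eqref{estb} follows.
\end{proof}

\section{Excitation of the growing mode}\label{S4}
The error in \eqref{apm} is too large to give a lower bound for $a_+$. We first correct $a_+$ to high order by a WKB expansion.

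\begin{lemma}\label{wkb}
Let $J\geqslant1$ and $0<\delta<1/2$. For large $k$ and $k^{-1+\delta}\leqslant t\leqslant T$ there is a linear functional
\[
\mathcal A(t)=\sqrt k\int\bar\rho\,\theta\Big(\f zt\Big)\Big(\mathsf uU+\mathsf yY+\f{\mathsf pP}{\sqrt k\,\gamma\bar p}+\mathsf s\Sigma\Big)dx+\alpha\psi
\]
such that $|\mathcal A|\leqslant CN$ and, for every solution of \eqref{lin} and \eqref{linC},
\begin{equation}\label{Aeq}
|\mathcal A'-\sqrt k\,\mu\mathcal A|\leqslant C(k^{-J}N+\|F\|+|g|),\qquad\mu(t)\geqslant c_0.
\end{equation}
Moreover, $\mathsf u=e^{-k|z|}+O(k^{-1/2})$ and $\mathsf y=\sg e^{-k|z|}+O(k^{-1/2})$.
\end{lemma}
\begin{proof}
Put $h=k^{-1/2}$ and $\zeta=kz$. We take $\mathsf u,\mathsf y,\mathsf p,\mathsf s$ to be functions of $(t,\zeta)$, and $\alpha,\mu$ to be functions of $t$. Ignore the cutoff for the moment. Differentiate $\mathcal A$, use \eqref{lin} and \eqref{linC}, and integrate by parts. The coefficients of $U,Y,P,\Sigma$ in $\mathcal A'-\mu\mathcal A/h$ vanish if
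\begin{equation}\label{w1}
\mathsf p_\zeta-\mu\mathsf u=hR_1,\quad\mathsf p+\mu\mathsf y=hR_2,\quad\mathsf u_\zeta+\mathsf y=h^2R_3,\quad\mu\mathsf s=hR_4\qquad(\zeta\ne0).
\end{equation}
The terms at $z=0$ vanish if
\begin{equation}\label{w2}
\mathsf u(t,0\pm)=1,\qquad\alpha=-[\bar\rho\mathsf p],\qquad\mu\alpha-\kappa=h(\alpha'+\bar u_x\alpha).
\end{equation}
Each $R_i$ is linear in the four profiles and in their derivatives $\p_t$ and $\zeta\p_\zeta$. Its coefficients are polynomial in $h,\mu$, and smooth in $(t,h^2\zeta)$ on each side.

We solve \eqref{w1}--\eqref{w2} in powers of $h$. On each half-line the coefficients will be polynomials in $\zeta$ times $e^{-|\zeta|}$, depending smoothly on $t$. At order zero take
\[
\mu_0=\sqrt{\kappa/\varrho},\quad\mathsf u_0=e^{-|\zeta|},\quad\mathsf y_0=\sg e^{-|\zeta|},\quad\mathsf p_0=-\mu_0\mathsf y_0,\quad\mathsf s_0=0,\quad\alpha_0=\mu_0\varrho.
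\]
At order $j\geqslant1$, the last equation of \eqref{w1} determines $\mathsf s_j$. Since $\p_\zeta\mathsf u_0+\mathsf y_0=0$, the first three determine $\p_\zeta^2\mathsf p_j-\mathsf p_j$ from the lower orders. The condition $\mathsf u_j(t,0\pm)=0$ determines $\p_\zeta\mathsf p_j(t,0\pm)-\mu_j$. These Neumann problems are uniquely solvable in the stated class. They give $\mathsf p_j=-\mu_j\mathsf y_0$ and $\alpha_j=\mu_j\varrho$, up to known terms. The last condition in \eqref{w2} then determines $2\mu_0\varrho\mu_j$, and the first two equations of \eqref{w1} give $\mathsf u_j$ and $\mathsf y_j$.

Truncate the series at a high order. The first two conditions in \eqref{w2} hold exactly, so no trace of $W$ remains, and the other errors are $O(k^{-J}N)$. The derivatives of the cutoff are supported where $|\zeta|\geqslant k^\delta/C$, so they also contribute $O(k^{-J}N)$.
\end{proof}

We now define the jets. Let $m(t,x)$ be the mass coordinate of $\bU$, so that $m_x=\bar\rho$, $Dm=0$ and $m(0,0)=0$. It is continuous across all fronts, and $m=0$ on the contact discontinuity. Let $m_M$ be the mass coordinate of the smooth extension of $\bU_M$; it equals $m$ in the sector $M$. Fix $f\in C_0^\infty(-1,1)$ with
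\begin{equation}\label{f}
\int_0^1f=\bar\rho^+(0),\qquad\int_{-1}^0f=-\bar\rho^-(0).
\end{equation}
For small $r>0$ we use the scales
\begin{equation}\label{scales}
\ell=r^{20},\qquad k=r^{-10}=\ell^{-1/2},\qquad\eta=ke_1,\qquad T_0=r^3,
\end{equation}
where $e_1$ is the first unit vector of $\R^{d-1}$. Let $C_0$ be a large constant. In particular, the layer $|m|\leqslant\ell$ meets the shocks only for $|t|\leqslant C_0\ell$.

Let $W_M$ be a solution of \eqref{lin}, with the coefficients of $\bU_M$, on $-C_0\ell\leqslant t\leqslant0$. Assume that it is supported near the origin, that its source is bounded by $1$, and that
\begin{equation}\label{WM}
W_M(0,x)=\big(0,0,\ell^{-1}f(m_M(0,x)/\ell)e_1,0\big).
\end{equation}
Let $G^{\rm in}$ be the source that the traces of $W_M$ produce in \eqref{linRH} on the incoming shocks, extended by zero to $t<-C_0\ell$.

\begin{proposition}\label{growth}
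Let $J\geqslant1$ and let $r$ be small, depending on $J$. Consider a solution of \eqref{lin}--\eqref{linC} on $[-r^3,r^{7/2}]$ that vanishes at $t=-r^3$ and has the sources $F$, $G^{\rm in}+G$ and $g$. If $\mathcal E(-r^3,r^{7/2})+\sqrt k\,e\leqslant1$, where $\mathcal E$ is computed from $F,G,g$, then $N(r^{7/2})>k^J$.
\end{proposition}
\begin{proof}
{\bf Part 1. An explicit layer.} The pressure is continuous across $\si_0$, and the entropy on each side is constant along it. Hence $\beta(t)=\bar\rho^\pm(0)/\bar\rho^\pm(t)$ is the same for both signs. Define
\[
H(s)=\int_{-1}^s\f{f(s')}{\bar\rho^{\,\operatorname{sgn}s'}(0)}\,ds'.
\]
By \eqref{f}, $H$ is supported in $[-1,1]$. Let $\vartheta$ be smooth, with $\vartheta=0$ on $(-\infty,C_0]$ and $\vartheta=1$ on $[2C_0,\infty)$. Set
\[
V^\sharp=\ell^{-1}f(m/\ell),\qquad U^\sharp=-\ii k\,\vartheta(t/\ell)\beta(t)H(m/\ell),\qquad W^\sharp=(0,U^\sharp,V^\sharp e_1,0).
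\]
We estimate the sources for $W-W^\sharp$ outside $M$, leaving the front perturbations unchanged.

We have $DV^\sharp=0$. For $t\leqslant-C_0\ell$ the layer lies in $M$. For $|t|\leqslant2C_0\ell$ the error of $W^\sharp$ in \eqref{lin} has norm $O(k\ell^{-1/2})$. For $t\geqslant2C_0\ell$ we have $\p_xU^\sharp+\ii kV^\sharp=O(k\ell|V^\sharp|)$, and the error has norm $O(k\ell^{1/2})$. Its integral in time is therefore $O(k\ell^{1/2})=O(1)$.

In \eqref{linC} there is the additional source $U^\sharp|_{z=0}=O(k)$, and $\int_0^Twk\,dt\leqslant1$.

On the shocks $U^\sharp=0$, and $V$ enters \eqref{linRH} only through its jump times the mass flux. Since $V^\sharp$ is continuous, it produces no source on $\si_3,\si_4$. On $\si_1,\si_2$ it replaces the trace of $W_M$ by that of
\[
W_M-(0,0,\ell^{-1}f(m_M/\ell)e_1,0).
\]
This difference vanishes at $t=0$ and solves \eqref{lin} with a source $O(k/\ell)$. Integrating along characteristics over a time $C_0\ell$ shows that it is $O(k)$. So the $L^2_t$ norm of its traces is $O(k\ell^{1/2})=O(1)$.

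Thus $\mathcal F\leqslant C$ for $W-W^\sharp$.

\smallskip\noindent{\bf Part 2. The lower bound.} Take $\mathcal A$ from Lemma~\ref{wkb}, with $\delta=1/(4B)$ and with the error $k^{-B}N$. Let $t_2=k^{-1+\delta}$. By \eqref{esta}, the fronts and $W-W^\sharp$ contribute $O(k^{1/4})$ to $\mathcal A(t_2)$. On the layer $k|z|\leqslant Ck\ell\to0$, and $\int|U^\sharp|dx\leqslant Ck\ell$. Hence, as $r\to0$,
\begin{equation}\label{lower}
\mathcal A(t_2)=\ii\sqrt k\Big(\int\bar\rho\,\sg V^\sharp dx+o(1)\Big)=\ii\sqrt k\,(\varrho(0)+o(1)).
\end{equation}

Suppose that $N(r^{7/2})\leqslant k^J$. Since $\|W^\sharp\|\leqslant Ck$, estimate \eqref{estb} for $W-W^\sharp$ gives $N(t)\leqslant Ck^B$ for $0<t\leqslant r^4$. We have $\sqrt k\,r^4=1/r$. Integrating \eqref{Aeq} backward from $r^4$ to $t_2$ therefore gives
\[
|\mathcal A(t_2)|\leqslant Ce^{-c_0/(2r)}k^B+C\leqslant C.
\]
This contradicts \eqref{lower} for small $r$.
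\end{proof}

\section{Proof of the main theorem}\label{S5}
Fix an integer $K>16B+40(d+3)$.

\subsection{The initial data}
Let $n_0>q+K+5d+9$. We will choose small numbers $r_n>0$, $n\geqslant n_0$, with $r_{n+1}\leqslant r_n/100$. Put $\ell_n=r_n^{20}$ and $y_n=10r_ne_1$. Fix $\omega\in C_0^\infty(\{|y|<1\})$ with integral $1$, and set
\begin{equation}\label{v0}
v_0(x,y)=\sum_{n\geqslant n_0}\ell_n^{\,n}\,f\Big(\f{m_M(0,x)}{\ell_n}\Big)\,\omega\Big(\f{y-y_n}{\ell_n}\Big)e_1.
\end{equation}
Then $v_0\in C_0^\infty$, and it is as small as we like in $H^{q+K+d}$ when $r_{n_0}$ is small.

Let $\U_M=\bU_M+\mathcal V$ be the classical solution of \eqref{euler} with $\mathcal V=(0,0,v_0,0)$ at $t=0$. By the standard theory of symmetric hyperbolic systems, it exists on $[-1,0]$ and for a short positive time, it is $C^\infty$, and $\mathcal V$ is small in $C^{q+K}$. Put $\mathcal V_0=\mathcal V(-1,\cdot)$.

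For $t\leqslant0$, the $n$-th term of \eqref{v0} influences only points within distance $C\ell_n$ of $\Delta$ with $|y-y_n|\leqslant\ell_n+C|t|$. The incoming shocks are supersonic relative to the middle state. Hence, if $C_0$ is large, these points lie in the interior of the region where $\bU=\bU_M$ unless $t\geqslant-C_0\ell_n$. The remaining points have $|y|\geqslant9r_n$, and they are outside $\overline{\Omega}_\ve$ because $\ell_n\ll\ve r_n^4$. So $\U=\bU+\mathcal V$ is an entropy solution in $\Omega_\ve$, and (i) holds.

Consider the box
\[
\mathcal Q_n=\{|t|\leqslant r_n^3,\ |(x,y)|_n\leqslant5r_n\},\qquad|(x,y)|_n=\max(|x|,|y-y_n|).
\]
Only the $n$-th term influences $\mathcal Q_n$. Therefore, in $\mathcal Q_n$,
\begin{equation}\label{Vsmall}
\|\mathcal V\|_{C^1}\leqslant C\ell_n^{\,n-d-2},\qquad\mathcal V=0\quad\text{for }|(x,y)|_n\geqslant r_n/4.
\end{equation}
In particular, $\mathcal V$ vanishes to infinite order at $O$.

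\subsection{The equations satisfied by a continuation}
Suppose that $\U$ has a piecewise $C^K$ continuation at $O$. Near $O$, the backward sound cone of a point in its middle sector stays in that sector. By classical uniqueness, the middle state is $\U_M$. We regard the other four states and the five fronts as $C^K$ functions in a full neighbourhood of $O$. On the sectors and fronts of the \emph{plane} solution define
\[
W=\U_*-\bU_*\quad(*=L,R,-,+),\qquad\vp_j=\phi_j-\si_j,\qquad\mathcal W=(W,\vp_0,\dots,\vp_4).
\]

\begin{lemma}\label{flat}
For $|\alpha|\leqslant K$ we have $|\p^\alpha\mathcal W|\leqslant C|(t,x,y)|^{K-|\alpha|}$.
\end{lemma}
\begin{proof}
The functions $W|_L$, $W|_R$, $\vp_1$ and $\vp_2$ vanish in $\Omega_\ve$, so their Taylor polynomials of order $K$ at $O$ vanish. Since $\si_1'(0)\neq\si_2'(0)$, the same is true for $\tau$ and $\xi$, and hence for every $\vp_j(0,y)$. Uniqueness for the Riemann problem at $O$ gives $W(O)=0$ and $\p_t\vp_j(0,0)=0$.

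Suppose that $W$ vanishes to order $i$ and the $\vp_j$ to order $i+1$, where $1\leqslant i\leqslant K-1$. Their homogeneous parts of degrees $i$ and $i+1$ solve the frozen problem of Lemma~\ref{short} in $t>0$, with $\nabla_y$ in place of $\ii\eta$, and with zero data and sources. If they are not all zero, take the coefficient of a monomial in $y$ of the highest degree that occurs. This coefficient solves the problem with $\eta=0$, so it vanishes by Lemma~\ref{short}, a contradiction. Induction on $i$ and Taylor's formula finish the proof.
\end{proof}

Choose $n\geqslant n_0$ so large that all states and fronts are defined within distance $1/n$ of $O$ and have $C^K$ norms at most $n$. Write $r=r_n$ and $\ell=\ell_n$. We shall reach a contradiction if $r\leqslant r_*(n)$, where $r_*(n)$ depends only on $n$ and on the fixed objects $\bU,d,\ve,f,\omega$. It depends neither on the continuation nor on the other $r_i$. Choosing $r_n\leqslant r_*(n)$ for all $n$ in \eqref{v0} then proves (ii). From now on constants may depend on $n$.

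By a cutoff we mean a function $\chi(x,y)=\chi^0(x/r,(y-y_n)/r)$, with $\chi^0$ smooth and independent of $r$, that is supported in $|(x,y)|_n<5r$ and is independent of $x$ for $|x|\leqslant r/2$. On the fronts it is a function of $y$ alone. We write $\chi\prec\chi'$ if $\chi'=1$ near $\operatorname{supp}\chi$. The bottom of $\mathcal Q_n$ lies in $\Omega_\ve$, so $\chi\mathcal W=0$ at $t=-r^3$. By Lemma~\ref{flat},
\begin{equation}\label{CK}
\|\chi\mathcal W\|_{C^K}\leqslant C,\qquad\|\chi\mathcal W\|_{C^1}\leqslant Cr^{K-1}.
\end{equation}
Let $r^4\leqslant T\leqslant r^3$. In the next two lemmas all norms are taken over $-r^3\leqslant t\leqslant T$. Let $N(t,\eta)$ be the norm of Section~\ref{S3} for the Fourier transform of $\chi\mathcal W$, and put
\[
\N(\chi,T)=\sup_{-r^3\leqslant t\leqslant T}\Big(\int w^2N(t,\eta)^2d\eta\Big)^{1/2},\qquad\mathcal D(\chi)=\|\mathcal V\|_{C^1(\mathcal Q_n\cap\operatorname{supp}\chi)}.
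\]

\begin{lemma}\label{resid}
Let $\chi\prec\chi'$, $\N'=\N(\chi',T)$ and $\mathcal D'=\mathcal D(\chi')$. Then
\begin{equation}\label{C1}
\|\chi'\mathcal W\|_{C^1}\leqslant C\N'^{\,7/8}.
\end{equation}
Put $\mathcal M=(\N'+\mathcal D')^{3/2}$. After a correction of size $O(\mathcal M)$ in $C^1$, $\chi\mathcal W$ solves the linearized problem with $g=0$. Its sources $F,G$ consist of the commutators with $\chi$, the traces of $\chi\mathcal V$ on the incoming shocks, and terms that are $O(\mathcal M)$ in $L^\infty$. The edge relations hold up to $O(\mathcal M)$ in $C^1$.
\end{lemma}
\begin{proof}
Since $w\geqslant(2k)^{-B}$, the quantity $\N'$ controls the $L^2_{t,x}H_y^{-B}$ norm. Interpolation with \eqref{CK} gives $\|\chi'\mathcal W\|_{L^2}\leqslant C\N'^{\,15/16}$. The truncated sectors satisfy an interior cone condition in space-time, with cones of fixed aperture and height $r^4/C$. So, for $0<\delta\leqslant r^4/C$,
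\[
\|\chi'\mathcal W\|_{C^1}\leqslant C\delta^{-(d+3)/2}\|\chi'\mathcal W\|_{L^2}+C\delta^{K-1}.
\]
The choice $\delta=\N'^{\,5/(K-1)}\leqslant Cr^5$ gives \eqref{C1}.

Put $\mathcal M_1=\N'^{\,7/8}+\mathcal D'$. Where $\chi'=1$ on the fronts, the relations $\phi_j(\tau,y)=\xi$ for $j=1,2$ give $|\tau|+|\xi|\leqslant C\mathcal M_1$. All five relations then give
\[
\vp_j(0,y)+\si_j'(0)\tau-\xi=O(\mathcal M_1^2).
\]
Each point of a plane sector in $\operatorname{supp}\chi$ is within $C\mathcal M_1$ of the corresponding true sector. The Euler operator applied to $\U_*$ is a $C^{K-1}$ function that vanishes on the true sector, so it is $O(\mathcal M_1^2)$ at that point. In the same way, the jump conditions on $x=\phi_j$ hold exactly on one side of $t=\tau(y)$, and so they hold up to $O(\tau^2)$ on the same side of $t=0$.

Now expand about $\bU$ and $x=\si_j(t)$. On $\operatorname{supp}\chi$, we find that $\mathcal W$ satisfies the linearized equations with errors $O(\mathcal M_1^2)$, the middle perturbation being $\mathcal V$.

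Let $q_\pm=\p_t\psi-U^\pm-\bar u_x\psi$ and $q_0=[P]-\kappa\psi$ be the errors on the contact discontinuity. The edge errors are the three linear combinations of the $\vp_j(0,y)$ obtained by eliminating $\xi$ and $\tau$. After multiplication by $\chi$, all these errors are $O(\mathcal M_1^2)$ in $L^\infty$ and, by \eqref{CK}, bounded in $C^{K-1}$. Interpolating as above, with $\delta=\mathcal M_1^{1/4}$, shows that they are $O(\mathcal M_1^{7/4})=O(\mathcal M)$ in $C^1$. Finally, add $\chi q_\pm$ to $\chi U$ in the sector $\pm$, and subtract $\chi q_0$ from $\chi P$ in the sector $+$. Then \eqref{linC} holds with $g=0$, and $F,G$ change by $O(\mathcal M)$.
\end{proof}

\begin{lemma}\label{iter}
With the same notation,
\begin{equation}\label{rec}
\N\big(\chi,T/\log^2r\big)\leqslant C\big(r^{1/2}\N'+\mathcal D'+e^{-c_*\log^2r}\big).
\end{equation}
\end{lemma}
\begin{proof}
Apply Proposition~\ref{est} to the corrected function of Lemma~\ref{resid}, and take the $L^2_\eta$ norm. By \eqref{CK}, the term containing $N(T)$ gives the last term of \eqref{rec}. The traces of $\mathcal V$ give $C\mathcal D'$. Since $\N'\leqslant r$, the errors $O(\mathcal M)$ give at most $C(r^{1/2}\N'+\mathcal D')$.

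The commutators are smooth multiples of $(\nabla\chi)\chi'W$ in the interior and of $(\nabla_y\chi)\chi'\vp_j$ on the shocks. There is none in \eqref{linC}. We have
\[
w(t,\eta)\leqslant(1+|t||\eta-\eta'|)^Bw(t,\eta'),\qquad|t|\leqslant r.
\]
So multiplication by $\nabla\chi$ has norm at most $C/r$ in the weighted space. The time interval has length at most $2r^3$. Hence the interior commutator contributes $Cr^2\N'$, and the one on the shocks contributes $Cr^{1/2}\N'$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main1}}
Start from $T=r^3$ and apply \eqref{rec} to a chain of $120n+1$ nested cutoffs, the largest being $\chi''$ and the smallest $\chi$. Each of the $120n$ steps gains a factor $Cr^{1/2}$ and divides the time by $\log^2r$. For small $r$ the time stays above $r^{7/2}$, and we obtain
\begin{equation}\label{final}
\N(\chi,r^{7/2})\leqslant C(\ell^{3n}+\mathcal D(\chi'')).
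\end{equation}

Let $\chi_0$ be a cutoff equal to $1$ for $|(x,y)|_n\leqslant r$ and supported in $|(x,y)|_n\leqslant2r$. We use \eqref{final} twice.

First take a chain of cutoffs that equal $1$ near $\{r\leqslant|(x,y)|_n\leqslant2r\}$ and vanish for $|(x,y)|_n\leqslant r/2$. Then $\mathcal D(\chi'')=0$ by \eqref{Vsmall}. By \eqref{C1}, $|\mathcal W|\leqslant C\ell^{2n}$ on $\operatorname{supp}\nabla\chi_0$.

Next take a chain with $\chi_0\prec\chi$. Then $\N(\chi,r^{7/2})\leqslant C\ell^{n-d-2}$ by \eqref{Vsmall}. By Lemma~\ref{resid}, the corrected $\chi_0\mathcal W$ solves the linearized problem on $[-r^3,r^{7/2}]$. Apart from the traces of $\mathcal V$, its sources and edge errors are bounded by
\[
Cr^{-1}\ell^{2n}+C\ell^{3(n-d-2)/2}\leqslant\ell^{n+d+1},
\]
because $n>5d+9$.

Take the Fourier transform at the single frequency $\eta=ke_1$ of \eqref{scales}, and divide by
\[
\ell^{n+d}e^{-\ii\eta\cdot y_n}\hat\omega(\ell\eta).
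\]
Since $\ell k\to0$, this number has modulus $\ell^{n+d}(1+o(1))$. By \eqref{v0}, the same operation turns $\chi_0\mathcal V$ into a function $W_M$ satisfying \eqref{WM}. Its source in \eqref{lin} is quadratic in $\mathcal V$, so it is bounded by $1$. Its traces on the incoming shocks vanish for $t<-C_0\ell$. For the remaining sources, $\mathcal E+\sqrt k\,e\leqslant C\sqrt k\,\ell\leqslant1$.

Proposition~\ref{growth}, with $J=2(n+d)+1$, now gives $N(r^{7/2})>k^{2(n+d)+1}$. On the other hand, \eqref{CK} gives
\[
N(r^{7/2})\leqslant C\sqrt k\,\ell^{-n-d}=Ck^{2(n+d)+1/2}.
\]
These bounds are incompatible for $r\leqslant r_*(n)$. Hence $\U$ has no piecewise $C^K$ continuation at $O$, and Theorem~\ref{main1} is proved.\hfill$\square$

\end{document}
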